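\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\allowdisplaybreaks
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\ot}{\otimes}
\newcommand{\cotens}[1]{\mathbin{\square_{#1}}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\ex}{\mathrm{ex}}
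\newcommand{\cBimon}{\mathsf{Bimon}_{\mathrm{coc}}}
\newcommand{\cGal}{\mathsf{Gal}_{\mathrm{coc}}}
\newcommand{\cHopf}{\mathsf{Hopf}_{\mathrm{coc}}}
\newcommand{\QTrHopf}{\mathsf{QTrHopf}}
\newcommand{\TrHopf}{\mathsf{TrHopf}}

\begin{document}

\title[Protomodularity without reversion and exactness]{Protomodularity in duoidal categories without reversion and exactness for quasitriangular Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we strengthen the theorem of Ardizzoni, Bottegoni, Cigoli and Sciandra on the protomodularity of cocommutative Hopf monoids with monic unit in a tensor-braided duoidal category. We need neither a reversion nor the preservation of intersections, and we replace the condition on the unit by a weaker one, which is void for a symmetric braiding. For quasitriangular Hopf algebras under a fixed one, the new condition is expressed through the monodromy matrix and is shown to be optimal. In particular, we determine exactly when the whole coslice category is protomodular. We then pass from protomodularity to exactness. We prove that a quasitriangular Hopf algebra over any field is faithfully coflat over each of its quotient Hopf algebras, and that the quasitriangular Hopf algebras containing a fixed one form a regular category whose slices are Barr-exact. Moreover, the whole coslice category under a triangular Hopf algebra is ideally exact, and the points over any quasitriangular Hopf algebra form a semi-abelian category.
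\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Gran, Sterck and Vercruysse \cite{GSV}, cocommutative Hopf algebras over a field form a semi-abelian category; thus this category is both protomodular and Barr-exact. Ardizzoni, Bottegoni, Cigoli and Sciandra \cite{ABCS} have recently carried the first property over to the quasitriangular setting. Their main result, \cite[Theorem 3.13]{ABCS}, concerns a $\bullet$-braided duoidal category with a reversion and with binary intersections preserved by $\bullet$. It states that the cocommutative Hopf monoids \emph{with monic unit} form a protomodular category. Applied to bimodules over a quasitriangular Hopf algebra $(B,\Ss)$, it shows that the objects with injective unit form a protomodular subcategory $\Qq^{\mathrm i}$ of the coslice category $\Qq=(B,\Ss)/\QTrHopf$. As for exactness, Sciandra and Zuo \cite{SZ} obtained it for cocommutative Hopf monoids in abelian symmetric monoidal categories, assuming faithful flatness and coflatness conditions. Our aim is to find out which hypotheses of \cite[Theorem 3.13]{ABCS} are really needed, and to extend the exactness part of \cite{GSV} to quasitriangular Hopf algebras, with no flatness assumption.

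We now describe the contents. In Section \ref{sec:duoidal}, we replace Hopf monoids by \emph{Galois bimonoids}, which are defined in any duoidal category by the invertibility of one family of co-Galois maps. They include the Hopf monoids attached to any reversion. Conditions of this kind go back to \cite{BLV,BCZ,BL}.

In Section \ref{sec:braided}, we consider a $\bullet$-braided duoidal category in which idempotents split or binary intersections exist, without asking $\bullet$ to preserve anything. We single out the \emph{admissible} cocommutative Galois bimonoids and prove that they form a protomodular category (Theorem \ref{thm:proto}). This contains \cite[Theorem 3.13]{ABCS}. When the braiding is a symmetry every object is admissible, so that no condition on the unit is left (Corollary \ref{cor:sym}).

In Section \ref{sec:qt}, we show that admissibility is the right condition for quasitriangular Hopf algebras. Write $L_H$ for the span of the left tensorands of the monodromy matrix $\Rr_{21}\Rr$ of $(H,\Rr)$. An object $u_H:B\to H$ of $\Qq$ is admissible if and only if $u_H(L_B)=L_H$. A full subcategory of $\Qq$ containing $B$ and closed under Hopf subalgebras and split extensions is protomodular if and only if all its objects are admissible (Theorem \ref{thm:optimal}). Consequently, $\Qq$ is protomodular if and only if $(q\ot\id)(\Ss_{21}\Ss)=1\ot1$ for each triangular quotient $q$ of $B$ (Corollary \ref{cor:coslice}). This fails for a Hopf algebra of dimension four, so the hypothesis on the unit cannot simply be deleted. We also glue the essential fibres considered in \cite{ABCS} into a single protomodular category, whose objects are all quasitriangular Hopf algebras (Corollary \ref{cor:global}).

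Finally, Section \ref{sec:exact} is devoted to exactness. We first prove that quasitriangular Hopf algebras are faithfully coflat over their quotient Hopf algebras (Theorem \ref{thm:coflat}). We then show that $\Qq^{\mathrm i}$ is regular and that the slice $\Qq/H$ is Barr-exact and protomodular as soon as $u_H$ is injective on $L_B$ (Theorem \ref{thm:exact}). For $B=H=\Bbbk$ this is the theorem of \cite{GSV}; for $B$ triangular and $H=\Bbbk$ it applies to the whole of $\Qq$. An example shows that $\Qq$ can be protomodular without being regular. We do not characterize those $B$ for which the whole of $\Qq$ is exact.

\section{Galois bimonoids in duoidal categories}\label{sec:duoidal}

We begin by fixing the notation. Let $(\Cc,\circ,I,\bullet,J)$ be a duoidal category \cite[Definition 6.1]{AM}, with interchange law
\[\zeta_{A,B,C,D}:(A\bullet B)\circ(C\bullet D)\to(A\circ C)\bullet(B\circ D).\]
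Associativity and unit constraints are omitted and composition is written as juxtaposition. Monoids refer to $\circ$ and comonoids to $\bullet$. Comonoids form a monoidal category under $\circ$, with $\Delta_{C\circ D}=\zeta(\Delta_C\circ\Delta_D)$, and monoids form one under $\bullet$, with $m_{A\bullet B}=(m_A\bullet m_B)\zeta$. Bimonoids are the monoids in the former or, equivalently, the comonoids in the latter \cite[Propositions 6.35 and 6.36]{AM}. The bimonoid $I$ is initial.

\subsection{Co-Galois maps}
For a comonoid $C$, consider the natural transformation
\[\delta_{X,Y}:=\zeta_{C,C,X,Y}(\Delta_C\circ(X\bullet Y)):C\circ(X\bullet Y)\to(C\circ X)\bullet(C\circ Y).\]
The axioms for $\zeta$ and the coassociativity of $C$ give
\begin{equation}\label{eq:delta}
(\delta_{X,Y}\bullet(C\circ Z))\delta_{X\bullet Y,Z}=((C\circ X)\bullet\delta_{Y,Z})\delta_{X,Y\bullet Z},\qquad \delta_{I,I}(C\circ\Delta_I)=\Delta_C.
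\end{equation}
A \emph{$C$-object} is an object $M$ with a morphism $\mu_M:C\circ M\to M$, subject to no axioms. Morphisms of $C$-objects are defined in the obvious way. The product $M\bullet N$ of two $C$-objects is a $C$-object through $(\mu_M\bullet\mu_N)\delta_{M,N}$. A morphism $g:C\to H$ into a monoid makes $H$ a $C$-object through $m_H(g\circ H)$. By naturality of $\zeta$, the product of the $C$-objects defined by $g:C\to H$ and $g':C\to H'$ is the one defined by $(g\bullet g')\Delta_C$.

\begin{definition}
A comonoid $C$ \emph{acts invertibly} on a $C$-object $M$ if
\[\varsigma_{X,M}:=((C\circ X)\bullet\mu_M)\delta_{X,M}:C\circ(X\bullet M)\to(C\circ X)\bullet M\]
is invertible for every object $X$. A bimonoid $H$ is \emph{Galois} if, for every morphism of comonoids $g:C\to H$, the comonoid $C$ acts invertibly on $H$ through $g$.
\end{definition}

\begin{remark}\label{rmk:hopf}
Here $\varsigma_{X,H}$ is the co-Galois map $\varsigma^H_{C,X,H}$ of \cite[Definition 2.15]{ABCS}, which originates in \cite{BL}. By \cite[Theorem 2.25]{ABCS}, all co-Galois maps of a Hopf monoid in a duoidal category with a reversion are invertible. Hence every such Hopf monoid is Galois.
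\end{remark}

The next lemma takes the place of all computations with antipodes.

\begin{lemma}\label{lem:closure}
Let a comonoid $C$ act invertibly on $M$ and $N$. Then it acts invertibly on $M\bullet N$. If $P\to M\rightrightarrows N$ is a diagram of $C$-objects which is a split equalizer in $\Cc$, then $C$ acts invertibly on $P$ too.
\end{lemma}

\begin{proof}
By \eqref{eq:delta}, we have $\varsigma_{X,M\bullet N}=(\varsigma_{X,M}\bullet N)\varsigma_{X\bullet M,N}$. For the second claim, note that $\varsigma_{X,-}$ is natural with respect to morphisms of $C$-objects, and that both $C\circ(X\bullet-)$ and $(C\circ X)\bullet-$ preserve split equalizers.
\end{proof}

\subsection{Split cotensor products}
A \emph{point} $(\pi,s):A\rightleftarrows H$ in a category is a morphism $\pi:A\to H$ together with a section $s$. Our only hypothesis on the underlying category $\Cc$ will be the following:
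\begin{equation}\label{eq:H}\tag{$*$}
\text{idempotents split in $\Cc$, or $\Cc$ has binary intersections.}
\end{equation}

Let $\pi:A\to H$ be a morphism of comonoids and set $\rho:=(A\bullet\pi)\Delta_A$. For a left $H$-comodule $(Y,\beta)$, the \emph{cotensor product} $\lambda:A\cotens{H}Y\to A\bullet Y$ is the equalizer in $\Cc$, if it exists, of
\[d_0:=\rho\bullet Y,\quad d_1:=A\bullet\beta:\ A\bullet Y\to A\bullet H\bullet Y.\]
These two morphisms have the common retraction $A\bullet\varepsilon_H\bullet Y$. The morphism $\xi$ in the next proof is taken from the proof of \cite[Theorem 3.5]{ABCS}.

\begin{lemma}\label{lem:split}
Assume \eqref{eq:H} and let $(\pi,s):A\rightleftarrows H$ be a point of bimonoids with $H$ Galois. Then $A\cotens{H}Y$ exists and is a split equalizer, for every left $H$-comodule $Y$.
\end{lemma}

\begin{proof}
The comonoids $A$ and $A\circ H$ lie over $H$ through $\pi$ and $m_H(\pi\circ H)$, hence they are right $H$-comodules. The morphisms $A\circ u_H:A\to A\circ H$ and $m_A(A\circ s):A\circ H\to A$ are comonoid morphisms over $H$, hence colinear. For $C=A$ acting on $H$ through $\pi$, the isomorphism $\varsigma:=\varsigma_{J,H}:A\circ H\to(A\circ J)\bullet H$ is the coaction of $A\circ H$ followed by $(A\circ\varepsilon_H)\bullet H$. So it is colinear for the cofree structure on its codomain, and $\varsigma(A\circ u_H)=((A\circ\varepsilon_I)\bullet H)\rho$. It follows that
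\[\xi:=m_A(A\circ s)\,\varsigma^{-1}\,((A\circ\varepsilon_I)\bullet H):A\bullet H\to A\]
satisfies $\xi\rho=\id_A$ and $\rho\xi=(\xi\bullet H)(A\bullet\Delta_H)$.

Set $t:=\xi\bullet Y$ and $e:=td_1$. Then $td_0=\id$ and
\[d_0e=(\xi\bullet H\bullet Y)(A\bullet(\Delta_H\bullet Y)\beta)=(\xi\bullet H\bullet Y)(A\bullet(H\bullet\beta)\beta)=d_1e.\]
Therefore $e$ is idempotent, and a morphism $x$ satisfies $d_0x=d_1x$ if and only if $ex=x$. If idempotents split, a splitting of $e$ gives the equalizer. If binary intersections exist, the equalizer is the intersection of $d_0$ and $d_1$, as they have a common retraction. In both cases $e=\lambda\theta$ for some $\theta$ with $\theta\lambda=\id$, and $(\theta,t)$ splits the equalizer.
\end{proof}

\section{Protomodularity in tensor-braided duoidal categories}\label{sec:braided}

In this section $\Cc$ is a \emph{$\bullet$-braided} duoidal category. That is, $(\Cc,\bullet,J)$ has a braiding $\sigma$ with
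\begin{equation}\label{eq:braided}
\sigma_{A\circ C,B\circ D}\zeta_{A,B,C,D}=\zeta_{B,A,D,C}(\sigma_{A,B}\circ\sigma_{C,D}),\qquad\sigma_{I,I}\Delta_I=\Delta_I.
\end{equation}
Then cocommutative comonoids are closed under $\circ$. Bimonoids form a monoidal category under $\bullet$, with $\Delta_{A\bullet B}=(A\bullet\sigma_{A,B}\bullet B)(\Delta_A\bullet\Delta_B)$, see \cite[Proposition 6.37]{AM} and \cite[Remark 3.1]{ABCS}. The comultiplication of a cocommutative bimonoid is a morphism of bimonoids. We write $\cBimon(\Cc)$ for the category of cocommutative bimonoids and $\cGal(\Cc)$ for the full subcategory of the Galois ones. We also set $\omega_{X,Y}:=\sigma_{Y,X}\sigma_{X,Y}$ and $\Delta^{(2)}:=(\Delta\bullet\id)\Delta$.

\subsection{On cotensor products}
The cotensor product is the natural candidate for a pullback, but it need not be cocommutative.

\begin{lemma}\label{lem:cotensor}
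Let $\pi:A\to H$ and $f:H'\to H$ be morphisms in $\cBimon(\Cc)$, and let $H$ coact on $H'$ by $\beta:=(f\bullet H')\Delta_{H'}$. Suppose that the equalizer $\lambda:P:=A\cotens{H}H'\to A\bullet H'$ exists and is preserved by all functors $X\bullet-$. Then $P$ has a unique bimonoid structure such that $\lambda$ is a morphism of bimonoids. Set $p_1:=(A\bullet\varepsilon_{H'})\lambda$ and $p_2:=(\varepsilon_A\bullet H')\lambda$.
\begin{enumerate}
\item We have $\pi p_1=fp_2$ and $\lambda=(p_1\bullet p_2)\Delta_P$.
\item Given $a:D\to A$ and $b:D\to H'$ in $\cBimon(\Cc)$ with $\pi a=fb$, there is a unique morphism of bimonoids $w:D\to P$ with $p_1w=a$ and $p_2w=b$. It satisfies $\lambda w=(a\bullet b)\Delta_D$.
\item $P$ is cocommutative if and only if $\omega_{A,H'}\lambda=\lambda$. In this case it is the pullback of $\pi$ and $f$ in $\cBimon(\Cc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
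By cocommutativity, $d_0$ and $d_1$ are morphisms of bimonoids. In particular, $P$ is a submonoid of $A\bullet H'$. Thanks to the braiding, the equalizer is preserved by all functors $X\bullet-\bullet Y$, so the $\bullet$-powers of $\lambda$ are monomorphisms. The morphism $\Delta_{A\bullet H'}\lambda$ equalizes $d_0\bullet d_0$ and $d_1\bullet d_1$. Applying the common retraction in either factor, we see that it equalizes both $(d_0\bullet\id,d_1\bullet\id)$ and $(\id\bullet d_0,\id\bullet d_1)$. Hence it factors through $\lambda\bullet\lambda$. This defines $\Delta_P$, and the bimonoid axioms are inherited from $A\bullet H'$.

(1) Apply $\varepsilon_A\bullet H\bullet\varepsilon_{H'}$ to $d_0\lambda=d_1\lambda$, and use that $(A\bullet\varepsilon_{H'}\bullet\varepsilon_A\bullet H')\Delta_{A\bullet H'}=\id$.

(2) The morphism of bimonoids $(a\bullet b)\Delta_D$ equalizes $d_0$ and $d_1$, which gives $w$. Uniqueness follows from (1).

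(3) If $P$ is cocommutative, then $\omega\lambda=(p_1\bullet p_2)\omega\Delta_P=\lambda$. Conversely, suppose that $\omega\lambda=\lambda$. Then $z:=(\Delta_A\bullet\Delta_{H'})\lambda=(p_1\bullet\lambda\bullet p_2)\Delta_P^{(2)}$ is fixed by $A\bullet\omega_{A,H'}\bullet H'$. It is also fixed by $\sigma_{A,A}\bullet\sigma_{H',H'}$. Thus
\begin{align*}
\sigma_{A\bullet H',A\bullet H'}\Delta_{A\bullet H'}\lambda&=(A\bullet\sigma_{A,H'}\bullet H')(\sigma_{A,A}\bullet\sigma_{H',H'})(A\bullet\omega_{A,H'}\bullet H')z\\
&=(A\bullet\sigma_{A,H'}\bullet H')z=\Delta_{A\bullet H'}\lambda.
\end{align*}
Since $\lambda\bullet\lambda$ is monic, $P$ is cocommutative. The last claim follows from (2).
\end{proof}

\subsection{Points of Galois bimonoids}
Assume \eqref{eq:H}. Let $(\pi,s):A\rightleftarrows H$ be a point in $\cGal(\Cc)$ and let $f:H'\to H$ be a morphism in $\cBimon(\Cc)$. Lemmas \ref{lem:split} and \ref{lem:cotensor} provide the bimonoids
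\[P:=A\cotens{H}H',\qquad K:=A\cotens{H}I,\]
and morphisms of bimonoids $s':H'\to P$ and $j:K\to P$, determined by $\lambda_Ps'=(sf\bullet H')\Delta_{H'}$ and $\lambda_Pj=(A\bullet u_{H'})\lambda_K$. Note that $p_2s'=\id$.

For $f=\id$, the following result is a version of \cite[Theorem 3.5]{ABCS} with the factors in the opposite order, and we prove it by the same comparison of equalizers. The change of order is what allows us to use co-Galois maps only.

\begin{theorem}[Factorization of cotensor products]\label{thm:factor}
In the above setting, $\varphi:=m_P(s'\circ j):H'\circ K\to P$ is an isomorphism of comonoids. If $K$ is cocommutative, so is $P$. If $H'$ is Galois, so is $P$.
\end{theorem}

\begin{proof}
Let the comonoid $C:=H'$ act on $A$ through $sf$ and on $H$ through $f$. For an $H'$-object $M$, set
\[\tau_M:=(\mu_M\bullet H')\delta_{M,I}:H'\circ(M\bullet I)\to M\bullet H'.\]
By \eqref{eq:braided} and the cocommutativity of $H'$, we have $\sigma_{M,H'}\tau_M=\varsigma_{I,M}(H'\circ\sigma_{M,I})$. Hence $\tau_A$ and, by Lemma \ref{lem:closure}, $\tau_{A\bullet H}$ are invertible.

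The morphism of monoids $\rho:A\to A\bullet H$ satisfies $\rho sf=(sf\bullet f)\Delta_{H'}$. So it is a morphism of $H'$-objects, and
\[\tau_{A\bullet H}(H'\circ(\rho\bullet I))=(\rho\bullet H')\tau_A.\]
Let $\beta_I=(u_H\bullet I)\Delta_I$ and $\beta_{H'}=(f\bullet H')\Delta_{H'}$ be the two left coactions. The second identity in \eqref{eq:delta} gives $\tau_H(H'\circ\beta_I)=\beta_{H'}$, and the first gives $\tau_{A\bullet H}=(\mu_A\bullet\tau_H)\delta_{A,H\bullet I}$. Therefore
\[\tau_{A\bullet H}(H'\circ(A\bullet\beta_I))=(\mu_A\bullet\beta_{H'})\delta_{A,I}=(A\bullet\beta_{H'})\tau_A.\]
Thus $H'\circ-$ sends the pair defining $K$ to a pair isomorphic to the one defining $P$. As $\lambda_K$ is a split equalizer, $\tau_A(H'\circ\lambda_K)$ is an equalizer of the latter pair. On the other hand,
\[\lambda_P\varphi=(m_A\bullet m_{H'})\zeta\bigl((sf\bullet H')\Delta_{H'}\circ(A\bullet u_{H'})\lambda_K\bigr)=\tau_A(H'\circ\lambda_K).\]
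So $\varphi$ is invertible. It is a composite of morphisms of comonoids, and the claim on cocommutativity follows.

Finally, let $H'$ be Galois and let $g:C\to P$ be any morphism of comonoids. Then $C$ acts invertibly on $A$, $H$ and $H'$ through $p_1g$, $\pi p_1g$ and $p_2g$. The morphisms of monoids $\lambda_P,d_0,d_1$ satisfy
\[\lambda_Pg=(p_1g\bullet p_2g)\Delta_C,\qquad d_0\lambda_Pg=d_1\lambda_Pg=(p_1g\bullet\pi p_1g\bullet p_2g)\Delta^{(2)}_C.\]
Hence $P\to A\bullet H'\rightrightarrows A\bullet H\bullet H'$ is a diagram of $C$-objects, and Lemma \ref{lem:closure} shows that $C$ acts invertibly on $P$.
\end{proof}

\subsection{Protomodularity}
Recall from \cite{Bourn,BB} that a category is \emph{protomodular} if split epimorphisms admit pullbacks along every morphism $f:H'\to H$, and each resulting functor $f^*$, from points over $H$ to points over $H'$, reflects isomorphisms.

\begin{definition}
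Assume \eqref{eq:H}. An object $H$ of $\cGal(\Cc)$ is \emph{admissible} if $A\cotens{H}I$ is cocommutative for every point $A\rightleftarrows H$ in $\cGal(\Cc)$.
\end{definition}

\begin{proposition}\label{prop:adm}
Assume \eqref{eq:H}. An object $H$ of $\cGal(\Cc)$ is admissible in each of the following cases:
\begin{enumerate}
\item $\sigma$ is a symmetry;
\item $X\bullet u_H$ is a monomorphism for every object $X$;
\item there is a split epimorphism $H\to H'$ in $\cGal(\Cc)$ with $H'$ admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a point $(\pi,s):A\rightleftarrows H$, we check that $\omega_{A,I}$ fixes $\lambda:A\cotens{H}I\to A\bullet I$, and then apply Lemma \ref{lem:cotensor}(3). Case (1) is clear. In case (2), Lemma \ref{lem:cotensor}(1) gives $(A\bullet u_H)\lambda=(A\bullet\pi)\Delta_Ap_1$. This is fixed by $\omega_{A,H}$, since $A$ is cocommutative. So $(A\bullet u_H)\omega_{A,I}\lambda=(A\bullet u_H)\lambda$, and we cancel $A\bullet u_H$. In case (3), $A$ is a point over $H'$ and $\lambda$ factors through $A\cotens{H'}I\to A\bullet I$, which is fixed by $\omega_{A,I}$.
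\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:proto}
Let $\Cc$ be a $\bullet$-braided duoidal category in which idempotents split or binary intersections exist. Then the admissible objects of $\cGal(\Cc)$ form a protomodular category, in which pullbacks of split epimorphisms are cotensor products. If $\Cc$ has a reversion, the same holds for the admissible cocommutative Hopf monoids.
\end{theorem}

\begin{proof}
Let $(\pi,s):A\rightleftarrows H$ be a point and $f:H'\to H$ a morphism of admissible objects. Then $K=A\cotens{H}I$ is cocommutative. By Theorem \ref{thm:factor}, $P=A\cotens{H}H'$ lies in $\cGal(\Cc)$. It is admissible by Proposition \ref{prop:adm}(3), and it is the pullback by Lemma \ref{lem:cotensor}(3).

Let $\phi:A\to A_1$ be a morphism from $(\pi,s)$ to another point $(\pi_1,s_1)$ over $H$, and suppose that $f^*\phi$ is invertible. The bimonoids $K$ and $K_1:=A_1\cotens{H}I$ are the pullbacks of $\pi$ and $\pi_1$ along $u_H=fu_{H'}$ in $\cBimon(\Cc)$. By the pasting law, the induced morphism $\kappa:K\to K_1$ is a pullback of $f^*\phi$, hence invertible. Let $k:K\to A$ and $k_1:K_1\to A_1$ be the projections. Since $p_1:A\cotens{H}H\to A$ is invertible, Theorem \ref{thm:factor} for $\id_H$ says that $m_A(s\circ k):H\circ K\to A$ is invertible, and likewise for $A_1$. From
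\[\phi\,m_A(s\circ k)=m_{A_1}(s_1\circ k_1)(H\circ\kappa)\]
we conclude that $\phi$ is invertible.

Every full subcategory closed under these pullbacks is protomodular as well. So, for the last claim, it suffices to show that $P$ has an antipode when $A$, $H$ and $H'$ do. We argue as in \cite[Corollary 3.4]{ABCS}. The bimonoids $A\bullet H'$ and $A\bullet H\bullet H'$ have antipodes \cite[Proposition 3.2]{ABCS}, with which $d_0$ and $d_1$ are compatible \cite[Corollary 2.12]{ABCS}. The reversion preserves the split equalizer $\lambda$, so the antipode of $A\bullet H'$ restricts to $P$. As $\lambda$ is a split monomorphism, the restriction is an antipode by \cite[Lemma 2.13 i)]{ABCS}.
\end{proof}

\begin{corollary}\label{cor:sym}
Assume \eqref{eq:H} and let $\sigma$ be a symmetry. Then $\cGal(\Cc)$ is protomodular. If $\Cc$ has a reversion, so is the category $\cHopf(\Cc)$ of all cocommutative Hopf monoids.
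\end{corollary}

\begin{remark}
If $\bullet$ preserves binary intersections, then it preserves monomorphisms. In this case Hopf monoids with monic unit are admissible by Proposition \ref{prop:adm}(2), and they are closed under the above pullbacks, as $p_2u_P=u_{H'}$. This recovers \cite[Theorem 3.13]{ABCS}. Taking for $\bullet$ the binary product, Corollary \ref{cor:sym} also removes the condition on the unit from the result on generalized internal groups in \cite[Corollary 4.9]{ABCS}.

Some hypothesis like \eqref{eq:H} is needed. In the category of finite-dimensional vector spaces of dimension different from $1$, with $\circ=\bullet=\oplus$, each object is a Hopf monoid in a unique way, and a split epimorphism $\Bbbk^3\to\Bbbk^2$ has no kernel.
\end{remark}

\section{Protomodularity for quasitriangular Hopf algebras}\label{sec:qt}

From now on, $\Bbbk$ is an arbitrary field. We write $\Delta(h)=h_1\ot h_2$ and $X^+=X\cap\ker\varepsilon$. For a Hopf algebra map $\pi:A\to H$, we set $A^{\co\pi}:=\{a\in A\mid a_1\ot\pi(a_2)=a\ot1\}$. The $\Rr$-matrix $\Rr=\Rr^i\ot\Rr_i$ of a quasitriangular Hopf algebra $H$ satisfies
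\[\Delta^{\mathrm{op}}(h)=\Rr\Delta(h)\Rr^{-1},\qquad(\Delta\ot\id)(\Rr)=\Rr_{13}\Rr_{23},\qquad(\id\ot\Delta)(\Rr)=\Rr_{13}\Rr_{12}.\]
Morphisms in $\QTrHopf$ are Hopf algebra maps preserving $\Rr$-matrices, and $\TrHopf$ is the full subcategory of triangular Hopf algebras. Recall that the antipode $S$ of $H$ is bijective, that $(S\ot S)(\Rr)=\Rr$, and that the smallest Hopf subalgebra $H_{\min}$ with $\Rr\in H_{\min}\ot H_{\min}$ is finite-dimensional \cite[Chapter 12]{Radford}.

\subsection{The monodromy matrix}
Set $\Omega_H:=\Rr_{21}\Rr=\Omega^i\ot\Omega_i$ and
\[L_H:=\{(\id\ot\alpha)(\Omega_H)\mid\alpha\in H^*\},\qquad L'_H:=\{(\alpha\ot\id)(\Omega_H)\mid\alpha\in H^*\}.\]
Since $(S\ot S)(\Omega_H)=(\Omega_H)_{21}$, we have $L'_H=S(L_H)$. Moreover, $H$ is triangular if and only if $L_H=\Bbbk$. Write $l\triangleleft h:=S(h_1)lh_2$ and $h\triangleright l:=h_1lS(h_2)$. As $\Omega_H$ commutes with $\Delta(H)$, we have
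\begin{equation}\label{eq:ad}
(\Omega^i\triangleleft h)\ot\Omega_i=\Omega^i\ot(h\triangleright\Omega_i)\qquad(h\in H).
\end{equation}
In particular, $L_H$ is stable under $\triangleleft$ and $L'_H$ is stable under $\triangleright$. The first two parts of the next lemma are known, see \cite{Natale} for the finite-dimensional case; we include a proof for convenience.

\begin{lemma}\label{lem:L}
Let $H$ be a quasitriangular Hopf algebra.
\begin{enumerate}
\item $L_H$ is a right coideal subalgebra of $H$.
\item $HL_H^+$ is a Hopf ideal, and $H/HL_H^+$ is triangular.
\item For a morphism $u:B\to H$ in $\QTrHopf$ we have $L_H\subseteq u(L_B)$. Equality holds if and only if $u(L_B^+)\subseteq HL_H^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=L_H$ and $\Omega=\Omega_H$.

(1) We have $(\Delta\ot\id)(\Omega)=\Rr_{32}\Omega_{13}\Rr_{23}$, so $\Delta(L)\subseteq L\ot H$. Clearly $1\in L$. From $(\id\ot\Delta)(\Omega)=\Rr_{21}\Omega_{13}\Rr_{12}$ and $lh=h_1(l\triangleleft h_2)$ we get, for $l\in L$ and $h\in H$,
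\[\Omega\bigl((l\triangleleft\Rr^j)\ot\Rr_jh\bigr)=\Rr_{21}(l\ot1)\Rr(1\ot h)\in L\ot H.\]
The elements $(l\triangleleft\Rr^j)\ot\Rr_jh$ span $L\ot H$, because $S^{-1}(\Rr^k)\Rr^j\ot\Rr_j\Rr_k=1\ot1$. Hence $\Omega(L\ot1)\subseteq L\ot H$, that is, $LL\subseteq L$.

(2) The identity $lh=h_1(l\triangleleft h_2)$ gives $L^+H\subseteq HL^+$. For $l\in L^+$ we have $\Delta(l)\in1\ot l+L^+\ot H$, and therefore $0=l_1S(l_2)\in S(l)+L^+H$. So $HL^+$ is a Hopf ideal. Finally, $\Omega\in1\ot1+L^+\ot H$.

(3) The inclusion and the ``only if'' part are clear. Set $M:=u(L_B)$ and suppose that $M^+\subseteq HL^+$. Both $L$ and $M$ are right coideal subalgebras of the finite-dimensional Hopf algebra $D:=u(B_{\min})$. As $D$ is self-injective, it is a direct summand of the right $D$-module $H$. Hence $M^+\subseteq D\cap HL^+=DL^+$, so that $DM^+=DL^+$. A finite-dimensional Hopf algebra is free on both sides over each right coideal subalgebra \cite[Theorem 6.1]{Skryabin}. Thus $\dim D/\dim M=\dim(D/DM^+)=\dim D/\dim L$, and $M=L$.
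\end{proof}

\subsection{Admissible Hopf algebras}
Fix a quasitriangular Hopf algebra $(B,\Ss)$ and set $\Qq:=(B,\Ss)/\QTrHopf$. We recall from \cite[\S\S4.3--4.4]{ABCS} that $B$-bimodules form a $\bullet$-braided duoidal category $\Cc$, with
\[\circ=\ot_B,\quad I=B,\quad\bullet=\ot,\quad J=\Bbbk,\quad\sigma(x\ot y)=\Ss^{-1}(y\ot x)\Ss.\]
Its bimonoids are the bialgebras $H$ with a bialgebra map $u_H:B\to H$. Such a bimonoid is cocommutative if and only if $(u_H\ot u_H)(\Ss)$ is an $\Rr$-matrix \cite[Proposition 4.14]{ABCS}. By \cite[Proposition 4.12]{ABCS}, $H$ is a Hopf algebra if and only if it is a Hopf monoid, if and only if $\varsigma_{J,H}$ is invertible for all comonoid morphisms $C\to H$. Hence $\cGal(\Cc)=\cHopf(\Cc)=\Qq$. Note that
\begin{equation}\label{eq:omega}
\omega_{X,Y}(z)=\Omega_B^{-1}z\,\Omega_B\qquad(z\in X\ot Y).
\end{equation}

Let $(\pi,s):A\rightleftarrows H$ be a point in $\QTrHopf$. The fundamental theorem of Hopf modules gives $A=A^{\co\pi}s(H)\cong A^{\co\pi}\ot H$. Applying $\id\ot\pi$ to $\Omega_A\Delta(a)=\Delta(a)\Omega_A$ for $a\in A^{\co\pi}$, we also see that
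\begin{equation}\label{eq:commute}
A^{\co\pi}\text{ commutes with }s(L_H).
\end{equation}

\begin{proposition}\label{prop:admqt}
The following are equivalent for an object $H$ of $\Qq$:
\begin{enumerate}
\item $H$ is admissible;
\item $A^{\co\pi}$ commutes with $u_A(L_B)$, for every point $(\pi,s):A\rightleftarrows H$ in $\Qq$;
\item $u_H(L_B)=L_H$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Leftrightarrow(2)$ The subspace $K=A\cotens{H}B$ of $A\ot B$ is a right Hopf module over $B$, for the diagonal action and the coaction $\id\ot\Delta$. Its space of coinvariants is $A^{\co\pi}\ot1$, so $K=(A^{\co\pi}\ot1)\cdot(u_A\ot\id)\Delta(B)$. As $\Omega_B$ commutes with $\Delta(B)$, it follows from \eqref{eq:omega} that $\omega_{A,B}$ fixes $K$ pointwise if and only if $A^{\co\pi}$ commutes with $u_A(L_B)$. Now use Lemma \ref{lem:cotensor}(3).

$(3)\Rightarrow(2)$ This is \eqref{eq:commute}, since $u_A=su_H$.

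$(2)\Rightarrow(3)$ The left $H$-module $V:=H/HL_H^+$ is a Yetter--Drinfeld module with coaction $v\mapsto\Rr_i\ot\Rr^i\cdot v$. Consider the Radford--Majid bosonization $A:=T(V)\#H$ of its tensor algebra, see \cite{Majid,Radford}. It is a Hopf algebra with a projection $\pi$ onto $H$ such that $A^{\co\pi}=T(V)$. For $h\in H$ and $v\in V$, it satisfies $hv=(h_1\cdot v)h_2$ and
\[\Delta(v)=v\ot1+\Rr_i\ot\Rr^i\cdot v=v\ot1+\Rr_{21}(1\ot v)\Rr_{21}^{-1}.\]
By Lemma \ref{lem:L}, the right coideal $L_H$ acts on $V$ through $\varepsilon$, so it commutes with $V$ in $A$. Thus $1\ot v$ commutes with $\Rr\Rr_{21}$, and
\[\Rr\Delta(v)\Rr^{-1}=\Rr(v\ot1)\Rr^{-1}+1\ot v=\Delta^{\mathrm{op}}(v).\]
As $V$ and $H$ generate $A$, the pair $(A,\Rr)$ is quasitriangular, and it is a point over $H$ in $\Qq$. By (2), each $l\in u_H(L_B)$ satisfies $(l_1\cdot v)\ot l_2=v\ot l$, hence $l\cdot v=\varepsilon(l)v$. Taking for $v$ the class of $1$, we get $u_H(L_B^+)\subseteq HL_H^+$, and Lemma \ref{lem:L}(3) applies.
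\end{proof}

Call a full subcategory $\Xx$ of $\Qq$ \emph{saturated} if it contains $B$ and, for each $H\in\Xx$, it contains the domains of all injective morphisms and all split epimorphisms $A\to H$ of $\Qq$. For instance, any condition on the kernel of $u_H$ which is met by the zero ideal defines a saturated subcategory. This applies to $\Qq$ and to the category $\Qq^{\mathrm i}$ of objects with injective unit. The following result shows that Theorem \ref{thm:proto} is optimal.

\begin{theorem}\label{thm:optimal}
A saturated subcategory $\Xx$ of $\Qq$ is protomodular if and only if $u_H(L_B)=L_H$ for every $H\in\Xx$. Thus the admissible objects form the largest protomodular saturated subcategory of $\Qq$.
\end{theorem}

\begin{proof}
If all objects of $\Xx$ are admissible, then $\Xx$ is closed under the pullbacks of Theorem \ref{thm:proto}, since $p_2$ is a split epimorphism. So it is protomodular.

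Conversely, suppose that $\Xx$ is protomodular and that $H\in\Xx$ is not admissible. Replacing $H$ by $u_H(B)$ changes neither $L_H$ nor $u_H(L_B)$, so we may assume that $u_H$ is surjective. By Proposition \ref{prop:admqt}, there is a point $(\pi,s):A\rightleftarrows H$ such that $A^{\co\pi}$ does not commute with $u_A(L_B)$. Then $A\in\Xx$. Let $P$, with projections $q_1:P\to A$ and $q_2:P\to B$, be the pullback of $\pi$ along $u_H$ in $\Xx$.

As $(q_2,u_P)$ is a point, we have $P=P^{\co q_2}u_P(B)$, and $P^{\co q_2}$ commutes with $u_P(L_B)$ by \eqref{eq:commute}. Hence $R:=q_1(P^{\co q_2})$ is a subspace of $A^{\co\pi}$ which commutes with $u_A(L_B)$. So $R\ne A^{\co\pi}$, and
\[A_1:=q_1(P)=Ru_A(B)=Rs(H)\]
is a proper Hopf subalgebra of $A$ containing $s(H)$. The inclusion $\iota:A_1\to A$ is a morphism of points over $H$ in $\Xx$. It is a monomorphism through which $q_1$ factors, so $P$ is also the pullback of $\pi\iota$ along $u_H$. Thus $u_H^*\iota$ is invertible while $\iota$ is not, a contradiction.

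The admissible objects form a saturated subcategory by Propositions \ref{prop:adm}(3) and \ref{prop:admqt}(3), which gives the last claim.
\end{proof}

\begin{corollary}\label{cor:coslice}
The category $(B,\Ss)/\QTrHopf$ is protomodular if and only if, for every surjective Hopf algebra map $q$ with domain $B$,
\[(q\ot q)(\Ss_{21}\Ss)=1\ot1\quad\Longrightarrow\quad(q\ot\id)(\Ss_{21}\Ss)=1\ot1.\]
\end{corollary}

\begin{proof}
The condition says that $q(L_B^+)=0$ for every triangular quotient $q$, that is, that all triangular quotients are admissible. So it is necessary. Conversely, let $H$ be a quotient of $B$. Applying the condition to $B\to H/HL_H^+$, we see from Lemma \ref{lem:L} that $H$ is admissible. An arbitrary $H\in\Qq$ is admissible as soon as $u_H(B)$ is.
\end{proof}

In terms of modules, the condition says that the modules over any triangular quotient of $B$ lie in the M\"uger centre of the category of $B$-modules. It holds if $B$ is triangular, and also if $\Bbbk$ is the only triangular quotient of $B$.

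\begin{example}\label{ex:double}
Let $E:=\Bbbk C_2$ and let $B:=E^*\ot E$ be its Drinfeld double, with $\Ss=\sum_{x\in C_2}(e_x\ot1)\ot(1\ot x)$, where $(e_x)$ is the dual basis. For $q:=\varepsilon\ot\id:B\to E$ we have $(q\ot q)(\Ss)=1\ot1$, whereas
\[(q\ot\id)(\Ss_{21}\Ss)=\textstyle\sum_xx\ot(e_x\ot1)\ne1\ot1.\]
So, over any field, $B$-bimodules satisfy all the hypotheses of \cite[Theorem 3.13]{ABCS}, but the category of all their cocommutative Hopf monoids is not protomodular.
\end{example}

\subsection{Varying the base}
One may hope to dispense with $B$ altogether. It was noted in \cite{AS} that the tensor product is not the binary product of (quasi)triangular bialgebras. In fact, products may fail to exist.

\begin{example}
In Example \ref{ex:double}, set $q':=\id\ot\varepsilon:B\to E^*$. Both $1\ot1$ and $\Tt:=\Ss\Ss_{21}^{-1}$ are triangular structures on $B$. For either of them, $q'$ and $q$ are morphisms to $(E^*,1\ot1)$ and $(E,1\ot1)$. If these two objects had a product $(P,\Rr)$, with projections $p'$ and $p$, then $(p'\ot p)(\Rr)$ would equal both $1\ot1$ and $(q'\ot q)(\Tt)=\sum_xe_x\ot x$. Hence the split epimorphism $E\to\Bbbk$ has no pullback along $E^*\to\Bbbk$, and neither $\QTrHopf$ nor $\TrHopf$ is protomodular.
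\end{example}

We can nevertheless keep all the objects if we restrict the morphisms. As in \cite{ABCS}, let $\mathcal E$ be the class of morphisms $f:A\to H$ with $f(A_{\min})\subseteq H_{\min}$. Let $\Ww\subseteq\mathcal E$ consist of those which also satisfy $f(L_A)\subseteq L_H$. The essential fibres of \cite[Theorem 4.25]{ABCS} involve only morphisms inducing isomorphisms $A_{\min}\to H_{\min}$, and these belong to $\Ww$.

\begin{corollary}\label{cor:global}
The category of all quasitriangular Hopf algebras with morphisms in $\Ww$ is protomodular. So is the category of all triangular Hopf algebras with morphisms in $\mathcal E$.
\end{corollary}

\begin{proof}
An injective morphism $s:H\to A$ satisfies $s(H_{\min})=A_{\min}$ and $s(L_H)=L_A$. So $s\in\Ww$, and a morphism $g$ with domain $A$ is in $\Ww$ if and only if $gs$ is. In particular, all points over $H$ in $\QTrHopf$, and all morphisms between them, lie in $\Ww$.

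Let $(\pi,s):A\rightleftarrows H$ be a point and let $f:H'\to H$ be in $\Ww$. Take $B:=H'$ as a base. Then $H$ is admissible, so $P=A\cotens{H}H'$ is quasitriangular. Its unit $s':H'\to P$ satisfies $p_1s'=sf$ and $p_2s'=\id$, whence $p_1,p_2\in\Ww$. We show that $P$ is a pullback with respect to $\Ww$; reflection of isomorphisms then follows from Theorem \ref{thm:proto}.

Let $a:X\to A$ and $b:X\to H'$ be in $\Ww$, with $\pi a=fb$. Since $a(X_{\min})\subseteq s(H)$, we have $a=s\pi a=sfb$ on $X_{\min}$. Thus all these objects and morphisms lie under $X_{\min}$. The bialgebra $A\bullet H'$ depends on the base only through $(u_{H'}\ot u_A)(\Ss)$, and this is $(\id\ot sf)(\Rr_{H'})$ for both bases $H'$ and $X_{\min}$. By Lemma \ref{lem:cotensor} with base $X_{\min}$, the map $w:=(a\ot b)\Delta_X$ is a bialgebra map $X\to P$ with $p_1w=a$ and $p_2w=b$. It is the only one, by part (1) of that lemma. It agrees with $s'b$ on $X_{\min}$, so it preserves $\Rr$-matrices and lies in $\Ww$.

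For triangular Hopf algebras the classes $\Ww$ and $\mathcal E$ agree, and $P$ is triangular when $H'$ is.
\end{proof}

\section{Exactness for quasitriangular Hopf algebras}\label{sec:exact}

The proof of exactness in \cite{GSV} rests on Newman's correspondence \cite{Newman}, which Masuoka extended to Hopf algebras with cocommutative coradical \cite{Masuoka}. Quasitriangular Hopf algebras need not be of this kind, so we first establish the two facts that we need, namely Corollary \ref{cor:generate} and Theorem \ref{thm:coflat}.

\subsection{A decomposition}
Let $(A,\Rr)$ be a quasitriangular Hopf algebra, with coradical $A_0$, and let $E$ be a Hopf subalgebra with $\Rr\in E\ot E$. Call a simple right $A$-comodule \emph{internal} if it is an $E$-comodule, and \emph{external} otherwise. Let $A^{\inn}_E$, resp.\ $A^{\ex}_E$, be the largest subcoalgebra of $A$ whose simple comodules are all internal, resp.\ external. A comodule has its coefficients in $A^{\inn}_E$, resp.\ $A^{\ex}_E$, exactly when all its simple subquotients are internal, resp.\ external. Hence $A^{\inn}_E$ is a subalgebra and $A^{\inn}_E\cap A^{\ex}_E=0$.

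We shall use the wedge filtration as in \cite{Radford77}, see also \cite[\S5.2]{Montgomery}. Set $F_{-1}:=0$ and $F_n:=\Delta^{-1}(E\ot A+A\ot F_{n-1})$. The $F_n$ are subcoalgebras and $E$-subbimodules, $F_0=E$, and
\begin{equation}\label{eq:filtration}
A^{\inn}_E=\textstyle\bigcup_nF_n,\qquad F_n/F_{n-1}\text{ is a left Hopf module over }E.
\end{equation}

The next result is analogous to the description of link-indecomposable components in \cite{Montgomery95,Li}, where the coradical is assumed to be a Hopf subalgebra. Injective comodules are used in the same way in \cite{AD}.

\begin{proposition}\label{prop:decomp}
We have
\[A=A^{\inn}_E\oplus A^{\ex}_E,\qquad A^{\inn}_EA^{\ex}_E+A^{\ex}_EA^{\inn}_E\subseteq A^{\ex}_E,\qquad A=A_0A^{\inn}_E.\]
\end{proposition}

\begin{proof}
The first two claims follow once we prove, for $U$ internal and $W$ external, that
\begin{enumerate}
\item[(a)] every extension of $U$ and $W$, in either order, splits;
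\item[(b)] all composition factors of $U\ot W$ and $W\ot U$ are external.
\end{enumerate}

Suppose first that $n:=\dim E$ is finite. For a finite-dimensional comodule $X$, let $\ell(X)$ be the sum of the dimensions of its internal composition factors. Since $\ell(E\ot U)=n\,\ell(U)$ for $U$ internal, we have
\[\ell(E\ot X)-n\,\ell(X)=\textstyle\sum_{W'\text{ external}}[X:W']\,\ell(E\ot W').\]
Take $X=E\ot W$. The left-hand side vanishes, as $E\ot E\cong E^{\oplus n}$. Since $W\cong1\ot W\subseteq X$, we obtain $\ell(E\ot W)=0$. In the same way $\ell(W\ot E)=0$. As $U$ embeds in $E$, this proves (b). In particular, both $A^{\inn}_E$ and $A^{\ex}_E$ are $E$-subbimodules.

Let $x$ be a coefficient of an extension as in (a). Then $\Delta(x)$ belongs to one of the spaces
\[A^{\inn}_E\ot A+A\ot A^{\ex}_E,\qquad A^{\ex}_E\ot A+A\ot A^{\inn}_E.\]
These are stable under conjugation by $\Rr$ and are exchanged by the flip. So $\Delta(x)$ belongs to both. Choose $\alpha\in A^*$ equal to $\varepsilon$ on $A^{\inn}_E$ and to $0$ on $A^{\ex}_E$. Then
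\[x=x_1\alpha(x_2)+x_1(\varepsilon-\alpha)(x_2)\in A^{\inn}_E\oplus A^{\ex}_E.\]
The extension is thus a comodule over this direct sum of coalgebras, which proves (a).

Now let $E$ be arbitrary and set $D:=A_{\min}\subseteq E$. By the finite-dimensional case, $A^{\inn}_D$ is a direct summand of $A$. For any comodule $X$, the comodule $X\ot A$ is cofree, so $X\ot A^{\inn}_D$ is an injective comodule containing $X$. A non-split extension with subcomodule $U$ and quotient $W$ has socle $U$, so it would embed in $U\ot A^{\inn}_D$. This is impossible, as all simple subquotients of the latter are $E$-comodules. Extensions in the other order are treated by duality, since the antipodes of $A$ and $E$ are bijective. This proves (a). If $U\ot W$ had an internal composition factor, then by (a) it would have an internal simple subcomodule $U'$. Then $W$ would be a quotient of the $E$-comodule $U^\vee\ot U'$, for the appropriate dual $U^\vee$ of $U$, which is absurd. The same argument applies to $W\ot U$, and (b) follows.

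Finally, the comodule $A$ is an essential extension of $A_0$, so it embeds in the injective comodule $A_0\ot A^{\inn}_E$. Comparing coefficients gives $A=A_0A^{\inn}_E$.
\end{proof}

\begin{corollary}\label{cor:generate}
Let $E$ be a Hopf subalgebra of $(A,\Rr)$ with $\Rr\in E\ot E$. If $E^+A=A^+$, then $E=A$.
\end{corollary}

\begin{proof}
Hopf modules are free. So \eqref{eq:filtration} and Proposition \ref{prop:decomp} give a decomposition of left $E$-modules $A=E\oplus G\oplus A^{\ex}_E$ with $G$ free. As $A/E^+A$ is one-dimensional, $G=0$ and $A^{\ex}_E=E^+A^{\ex}_E$. Then $\varepsilon$ vanishes on the subcoalgebra $A^{\ex}_E$, which is therefore zero.
\end{proof}

\subsection{Faithful coflatness}
Let $\pi:A\to H$ be a surjective Hopf algebra map, so that $H$ is quasitriangular through $(\pi\ot\pi)(\Rr)$. In this subsection we set $D:=A_{\min}$ and $\bar D:=\pi(D)$, and the superscripts $\inn$, $\ex$ refer to these finite-dimensional Hopf subalgebras.

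\begin{lemma}\label{lem:onto}
We have $\pi(A^{\inn})=H^{\inn}$.
\end{lemma}

\begin{proof}
A comodule filtered by $D$-comodules is filtered by $\bar D$-comodules, so $\pi(A^{\inn})\subseteq H^{\inn}$. We claim that $\pi(A_0)\subseteq\bar D\oplus H^{\ex}$. Granting this, Proposition \ref{prop:decomp} yields $H=\pi(A_0)\pi(A^{\inn})\subseteq\pi(A^{\inn})+H^{\ex}$, and the lemma follows.

Let $C$ be a simple subcoalgebra of $A$. Then $Y:=DCD$ is a finite-dimensional $D$-bimodule coalgebra. If $M$ and $N$ are $D$-subbimodules of the algebra $Y^*$, so is $MN$, and $MN=NM$. Indeed, $y\in Y$ is annihilated by $MN$, resp.\ $NM$, if and only if $\Delta(y)$, resp.\ $\Delta^{\mathrm{op}}(y)$, lies in $M^\perp\ot Y+Y\ot N^\perp$, and this space is stable under conjugation by $\Rr^{\pm1}$.

Regard $\pi(Y)^*$ as a subalgebra of $Y^*$, and let $N\subseteq\pi(Y)^*$ be the annihilator of $Z:=\pi(Y)\cap(\bar D\oplus H^{\ex})$. As $Z$ contains the coradical of $\pi(Y)$, the space $N$ is nilpotent. It is a $D$-subbimodule, because $Z$ is. Hence $NY^*=Y^*N$ is a nilpotent ideal of $Y^*$, and so it annihilates $C$. Being a $D$-subbimodule, it annihilates $DCD=Y$. Thus $N=0$ and $\pi(C)\subseteq Z$, as claimed.
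\end{proof}

\begin{theorem}\label{thm:coflat}
Let $A$ be a quasitriangular Hopf algebra and let $\pi:A\to H$ be a surjective Hopf algebra map. Then $A$ is an injective right $H$-comodule and $\pi$ has a right $H$-colinear section; in particular, $A$ is faithfully coflat over $H$. Moreover, there is a left $A^{\co\pi}$-linear projection of $A$ onto $A^{\co\pi}$.
\end{theorem}

\begin{proof}
Set $\rho:=(\id\ot\pi)\Delta$ and $M:=\{a\in A^{\inn}\mid\rho(a)\in A^{\inn}\ot\bar D\}$. This is a relative Hopf module, that is, a right $D$-module and a right $\bar D$-comodule with $\rho(md)=\rho(m)\rho(d)$. We first check that it is a cofree $\bar D$-comodule. The dual of a finite-dimensional relative Hopf module is a Hopf module for the pair $\bar D^*\subseteq D^*$, hence free over $\bar D^*$ by the Nichols--Zoeller theorem \cite{NZ}. So finite-dimensional relative Hopf modules are cofree. Each nonzero quotient of $M$ contains a nonzero finite-dimensional relative Hopf submodule, and cofree comodules are injective. By transfinite induction, $M$ is cofree.

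Thus there is a linear map $r:M\to V$ to a vector space $V$ such that $(r\ot\id)\rho:M\to V\ot\bar D$ is bijective. Extend $r$ linearly to $A^{\inn}$ and consider the colinear map
\[\Phi:=(r\ot\id)\rho:A^{\inn}\to V\ot H^{\inn}.\]
It is injective, as $M$ contains the socle of the $H^{\inn}$-comodule $A^{\inn}$. We show by induction that its image contains $V\ot\pi(F_n)$, where $(F_n)$ is the filtration \eqref{eq:filtration} for $E=D$. By the fundamental theorem of Hopf modules, $F_n$ is spanned modulo $F_{n-1}$ by elements $dx$ with $d\in D$, $x\in F_n$ and $\Delta(x)\in1\ot x+F_n\ot F_{n-1}$. For such an $x$ and for $m\in M$,
\[\Phi(mx)=r(m_1x_1)\ot\pi(m_2)\pi(x_2)\equiv\Phi(m)(1\ot\pi(x))\pmod{V\ot\pi(F_{n-1})}.\]
Since $\Phi(M)=V\ot\bar D$, this gives the inductive step. By Lemma \ref{lem:onto}, $\Phi$ is bijective. As $H^{\inn}$ is a direct summand of $H$, the $H$-comodule $A^{\inn}$ is injective. Hence there is a colinear map $\gamma:H\to A^{\inn}\subseteq A$ with $\gamma(1)=1$.

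We conclude with Doi's averaging argument \cite{Doi}. Define $\nu:A\ot H\to A$ by $\nu(a\ot h):=a_1\gamma(S(\pi(a_2))h)$. Then $\rho\nu(a\ot h)=\nu(a\ot h_1)\ot h_2$ and $\nu\rho=\id$, so $A$ is injective. If $t_0$ is a linear section of $\pi$, then $t(h):=\nu(t_0(h_1)\ot h_2)$ is colinear, and $\pi t(h)=h_1\,\pi\gamma(S(h_2)h_3)=h$. Finally, $a\mapsto\nu(a\ot1)$ is left $A^{\co\pi}$-linear, takes values in $A^{\co\pi}$ and fixes $1$.
\end{proof}

\subsection{Regularity and exactness}
We return to $\Qq=(B,\Ss)/\QTrHopf$. Let $\Qq^L$ be the full subcategory of objects $H$ such that $u_H$ is injective on $L_B$. It contains $\Qq^{\mathrm i}$, and it is all of $\Qq$ when $B$ is triangular. An object with a morphism to an object of $\Qq^L$ lies in $\Qq^L$, and likewise for $\Qq^{\mathrm i}$. For $H\in\Qq^L$, the map $u_H$ is also injective on $L'_B=S(L_B)$. It therefore induces bijections $L_B\to L_H$ and $L'_B\to L'_H$. In particular, $H$ is admissible.

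\begin{lemma}\label{lem:pullback}
Let $\pi:A\to H$ and $f:H'\to H$ be arbitrary morphisms of $\Qq$ with $H\in\Qq^L$. Then $P:=A\cotens{H}H'$ is their pullback in $\Qq$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:cotensor} applies, as $\ot$ is exact. The bialgebras $A\bullet H'$ and $A\bullet H\bullet H'$ are Hopf algebras by \cite[Propositions 3.2 and 4.12]{ABCS}. The bialgebra maps $d_0,d_1$ commute with their antipodes, so $P$ is a Hopf algebra. By \eqref{eq:omega}, it remains to show that $\Omega:=\Omega_B$ commutes with $P$.

Identify $L_A$, $L_H$ with $L_B$, and $L'_{H'}$, $L'_H$ with $L'_B$. Since $\pi$ and $f$ respect adjoint actions, we have $l\triangleleft a=l\triangleleft\pi(a)$ and $h\triangleright l'=f(h)\triangleright l'$ for $l\in L_B$, $l'\in L'_B$, $a\in A$ and $h\in H'$. Let $x=\sum a\ot h\in P$, so that $\sum a_1\ot\pi(a_2)\ot h=\sum a\ot f(h_1)\ot h_2$. Then
\begin{align*}
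\Omega x&=\textstyle\sum a_1(\Omega^i\triangleleft\pi(a_2))\ot\Omega_ih=\sum a(\Omega^i\triangleleft f(h_1))\ot\Omega_ih_2\\
&\overset{\eqref{eq:ad}}{=}\textstyle\sum a\Omega^i\ot(f(h_1)\triangleright\Omega_i)h_2=\sum a\Omega^i\ot h\Omega_i=x\Omega.\qedhere
\end{align*}
\end{proof}

As $\Qq^{\mathrm i}$ and $\Qq^L$ need not have a terminal object, we understand \emph{regular} in the sense of \cite{Barr}: kernel pairs and their coequalizers exist, and regular epimorphisms have pullbacks, which are again regular epimorphisms. A regular category is \emph{Barr-exact} if each equivalence relation is a kernel pair. We are ready for our second main result.

\begin{theorem}\label{thm:exact}
Let $(B,\Ss)$ be a quasitriangular Hopf algebra over any field.
\begin{enumerate}
\item The categories $\Qq^L$ and $\Qq^{\mathrm i}$ have pullbacks and are protomodular and regular. Their regular epimorphisms are the surjective morphisms and their monomorphisms are the injective ones.
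\item For every $H\in\Qq^L$, the slice $\Qq/H$ is finitely complete, finitely cocomplete, protomodular and Barr-exact.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Pullbacks are given by Lemma \ref{lem:pullback} and protomodularity by Theorem \ref{thm:optimal}. Let $\pi:A\to H$ be a surjective morphism, and let $t$ be a colinear section as in Theorem \ref{thm:coflat}. For any morphism $f:H'\to H$ and any $h\in H'$, the element
\[x:=tf(h_1)\ot h_2\]
lies in $A\cotens{H}H'$, with $p_1(x)=tf(h)$ and $p_2(x)=h$. So surjections are stable under pullback. Taking $f=\pi$, we also get $\ker\pi\subseteq(p_1-p_2)(A\cotens{H}A)$. Hence $\pi$ is the coequalizer of its kernel pair. Every morphism is a surjection followed by an injection, and the remaining claims follow.

(2) We have $\Qq/H=\Qq^L/H$, so this category is finitely complete, protomodular and regular by (1). Its initial object is $B$, and coequalizers are quotients by Hopf ideals. The coproduct of $A$ and $A'$ is the free product of algebras amalgamated over $B$. Indeed, this is a Hopf algebra, and the identity $\Delta^{\mathrm{op}}(x)\Ss=\Ss\Delta(x)$ holds in it because it holds on generators.

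Let $E$ be an equivalence relation on an object $A$ of $\Qq/H$. By (1), $E$ is a Hopf subalgebra of $A\cotens{H}A\subseteq A\bullet A$, and it contains $\Delta(A)$ by reflexivity. The space $\mathfrak a:=(p_1-p_2)(E)$ is a coideal stable under the antipode. It is an ideal, as $p_i(\Delta(a)x\Delta(b))=ap_i(x)b$, and it is killed by $A\to H$. So $q:A\to\bar A:=A/\mathfrak a$ is a morphism of $\Qq/H$. Its kernel pair $E':=A\cotens{\bar A}A$ contains $E$. We prove that $E=E'$.

Both $E$ and $E'$ are points over $A$ through $(p_2,\Delta)$, and $(\id\ot p_2)\Delta_{A\bullet A}=\id_A\ot\Delta$. Therefore
\[E=(N\ot1)\Delta(A),\qquad E'=(N'\ot1)\Delta(A),\]
where $N:=\{a\in A\mid a\ot1\in E\}$ is contained in $N':=A^{\co q}$. It follows that $\mathfrak a=N^+A$. Hence $N'^+\subseteq\ker q=N^+A$. Applying the $N'$-linear projection $A\to N'$ of Theorem \ref{thm:coflat}, we get $N'^+\subseteq N^+N'$. So $N'^+\ot1\subseteq E^+E'$ and, for $n\in N'$ and $a\in A$,
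\[(n\ot1)\Delta(a)\equiv\varepsilon(n)\Delta(a)\equiv\varepsilon(n)\varepsilon(a)\,1\ot1\pmod{E^+E'}.\]
Thus $E^+E'=E'^+$. The Hopf algebra $E'$ is quasitriangular, and its $\Rr$-matrix is the image of $\Ss$, which lies in $E\ot E$. By Corollary \ref{cor:generate}, $E=E'$.
\end{proof}

Recall that a category is \emph{ideally exact} \cite{Janelidze} if it is finitely complete, Barr-exact and protomodular, has finite coproducts, and the morphism from its initial to its terminal object is a regular epimorphism. It is \emph{semi-abelian} if, in addition, that morphism is invertible. Taking $H=\Bbbk$ and $H=B$ in Theorem \ref{thm:exact}, we obtain two extensions of the theorem of \cite{GSV}, to which both reduce for $B=\Bbbk$.

\begin{corollary}
Let $(B,\Ss)$ be a quasitriangular Hopf algebra over any field.
\begin{enumerate}
\item If $(B,\Ss)$ is triangular, the category $(B,\Ss)/\TrHopf$ is ideally exact.
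\item The category of points over $(B,\Ss)$ in $\QTrHopf$ is semi-abelian.
\end{enumerate}
\end{corollary}

We close by showing that, in Theorem \ref{thm:exact}(2), it is not enough for $H$ and all objects over it to be admissible.

\begin{example}
Let $\eta\in\Bbbk$ be a primitive third root of unity. Let $B:=\Bbbk C_3$, with primitive idempotents $e_i$ indexed by the characters $i\in\mathbb Z/3$, and set $\Ss:=\sum_{i,j}\eta^{ij}e_i\ot e_j$. Then $\Omega_B=\sum_{i,j}\eta^{2ij}e_i\ot e_j$. The only triangular quotient of $B$ is $\Bbbk$, so $\Qq=\Qq/\Bbbk$ is protomodular by Corollary \ref{cor:coslice}. We show that it is not regular.

The morphism $\varepsilon:B\to\Bbbk$ is the coequalizer in $\Qq$ of the two projections $B\bullet B=\Bbbk[C_3\times C_3]\to B$. A transposition of $S_3$ conjugates $e_i$ to $e_{-i}$, so $\Bbbk S_3\supseteq B$ is an object of $\Qq$. Let $a:X\to B$ and $b:X\to\Bbbk S_3$ be morphisms of $\Qq$. The space $(a\ot b)\Delta(X)\subseteq\Bbbk C_3\ot\Bbbk S_3$ commutes with $\Omega_B$. It is stable under the coactions $\Delta\ot\id$ and $\id\ot\Delta$, so it is spanned by elements $c\ot g$ with $c\in C_3$ and $g\in S_3$. If $g$ is a transposition, then $c\ot g$ conjugates $\Omega_B$ to $\Omega_B^{-1}\neq\Omega_B$. Hence $b(X)\subseteq B$. Any pullback of $\varepsilon$ along $\Bbbk S_3\to\Bbbk$ thus factors through the proper subobject $B$ of $\Bbbk S_3$, and cannot be a regular epimorphism.
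\end{example}

\end{document}
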